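\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\OO}{\mathscr O}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Sharp Criterion for Existence and Extinction in Stochastic Fast Diffusion with Rough Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a Dirichlet operator of dimension $d$, and let $W$ be a noise that is white in time and has a nonnegative spatial covariance with a singularity of order $\beta\in(0,2)$. We study $\mathrm dX+LX^r\dd t=X\dd W$ for $0<r<1$ and bounded nonnegative initial data. If $d(1-r)+\beta\le2$, then for every noise intensity there is a unique global bounded solution, and it dies out in finite time almost surely. For non-degenerate noise the extinction time is exponentially integrable. For fractional Laplacians with Riesz or space-time white noise the condition is sharp: when it fails, zero is the only nonnegative weak solution on any time interval. In particular, the Bak--Tang--Wiesenfeld equation with Riesz noise has no nontrivial nonnegative solution in two or more dimensions.
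\end{abstract}

\noindent AMS subject classification: 60H15, 35K67, 35R11.\\
Keywords: extinction, fast diffusion equation, space-time white noise, non-existence.

\section{Introduction}

Equations of the form
\begin{equation}\label{main}
\mathrm dX_t+L\Psi(X_t)\dd t=X_t\dd W_t,\qquad X_0=x\ge0,
\end{equation}
serve as continuum models of self-organized criticality \cite{BJ,BDR2}, with $X$ measuring the distance from the critical state. Typically $L=(-\Delta)^\alpha$ on a bounded domain $\OO\subset\R^n$, with Dirichlet conditions and $\alpha\in(0,1]$. The choice $\Psi(s)=s^r$, $0<r<1$, gives the fast diffusion equation. The limit $r=0$, where $\Psi$ is the Heaviside graph, is the Bak--Tang--Wiesenfeld (BTW) model. Without noise, bounded solutions vanish after a finite time. The basic problem is whether this remains true with probability one in the presence of noise, and whether
$$\tau_0:=\inf\{t\ge0:X_t=0\}$$
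has finite moments.

Barbu, Da Prato and R\"ockner \cite{BDR1,BDR2,BDR3} proved extinction with positive probability for regular noise. R\"ockner and Wang \cite{RW}, whose work is our starting point, treated general operators $L$. They obtained probability one and exponential moments when $\Psi$ has a linear part and the noise is small, and probability one for some special noises, such as spatially constant ones. Under the first pair of assumptions they could also allow uncoloured noise \cite[Subsection 3.2]{RW}. Gess \cite{G} proved almost sure extinction for the BTW model with finitely many smooth modes of noise, under a mild condition on their degeneracy. He noted that his method does not seem to extend to fast diffusion. Further variational criteria for almost sure extinction are given in \cite{HLL,FHL}.

Much less is known when $W$ is only a distribution in space. Dareiotis, Gerencs\'er and Gess \cite{DGG} constructed martingale solutions of the one-dimensional porous medium equation with multiplicative white noise. To our knowledge, for fast diffusion with the linear white noise in \eqref{main}, neither well-posedness nor extinction has been established.

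We settle both questions and find the exact range of exponents. Let $\Psi(s)=s^r$ and $L=(-\Delta)^\alpha$. Let $W$ have spatial covariance $c|y-z|^{-b}$ with $0<b<n\wedge2\alpha$, or let it be space-time white noise, which counts as $n=b=1<2\alpha$. The intensity is arbitrary. For nonzero bounded $x\ge0$ we prove the following dichotomy.
\begin{enumerate}
\item[(i)] If $n(1-r)+b\le2\alpha$, then \eqref{main} has a unique global bounded solution, and $\E e^{a\tau_0}<\infty$ for some $a>0$.
\item[(ii)] If $n(1-r)+b>2\alpha$, then \eqref{main} has no nonnegative weak solution on any interval $[0,T]$, on any probability space.
\end{enumerate}
For the Laplacian with white noise, (i) covers all $r\in(0,1)$. Assertion (i) is a case of a theorem for arbitrary ultracontractive Dirichlet operators. Assertion (ii) shows that Dalang's condition $b<2\alpha$ for the linear equation \cite{Dal} is not sufficient for fast diffusion, although the noise coefficient is linear and the drift is monotone.

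The threshold is suggested by scaling. A bump of height $h$ and width $\ell$ diffuses in time $h^{1-r}\ell^{2\alpha}$, and the noise changes its mass in time $\ell^b$. The two times agree when the mass is $\ell^{\,n-(2\alpha-b)/(1-r)}$. In case (ii) this tends to zero with $\ell$, so that arbitrarily small amounts of mass can be driven to ever finer scales.

The closest results of this type concern the semilinear equation $\partial_tu=\partial_y^2u+u^\gamma\dot W$, whose critical exponent for blow-up is $\gamma=3/2$ \cite{M91,MS,M00,S}; see \cite{SZ} for non-explosion with coloured noise. We take from \cite{M91} the idea of following the doublings and halvings of the supremum under a bound on the mass. From \cite{S} we take the idea of paying for doublings with the quadratic variation of the mass. The picture of peaks cascading to fine scales goes back to \cite{MS,M00}. Those proofs use the mild formulation, which \eqref{main} lacks, and It\^o's formula for $L^p$-norms is not available either. We work instead with Moreau envelopes, in a negative Sobolev norm, of convex integral functionals. One It\^o inequality for these envelopes gives both pathwise uniqueness and a De Giorgi iteration (for stochastic De Giorgi iterations with function-valued noise, see \cite{HWW}). For (ii) we estimate local masses, in the spirit of Herrero and Pierre \cite{HP}, and decompose space according to the first scale at which the local mass is small.

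Section 2 contains the general existence and extinction theorem. In Subsection 3.1 we apply it to uncoloured and eigenfunction noises. Subsection 3.2 treats fractional Laplacians and states the non-existence theorem, which is proved in Subsection 3.3.

\section{A general result}

Let $(E,\mathscr B,\mu)$ be a finite measure space with $L^2(\mu)$ separable. Let $L\ge0$ be self-adjoint on $L^2(\mu)$, with $P_t=e^{-tL}$ sub-Markovian. Put $\D=D(L^{1/2})$, $\EE(\phi)=\|L^{1/2}\phi\|_2^2$ and $H=\D^*$. The bracket $\la\cdot,\cdot\ra$ denotes the inner product of $L^2(\mu)$ and its extensions. The noise is the formal sum $W=\sum_kf_kW^k$, where $f_k\in L^\infty(\mu)$ and the $W^k$ are independent Brownian motions for a filtration $(\F_t)$ satisfying the usual conditions. We use three assumptions.
\begin{enumerate}
\item[$(H1)$] There are $d,c_\infty>0$ such that $\|P_t\|_{1\to\infty}\le c_\infty t^{-d/2}$ for all $t>0$.
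\item[$(H2)$] There are $\beta\in(0,2)$, $\Lambda>0$ and a nonnegative symmetric measure $Q$ on $E\times E$, with marginals at most $\Lambda\mu$, such that for $h\in L^2(\mu)$ and $t>0$,
\begin{gather*}
\|h\|_Q^2:=\int h(y)h(z)\,Q(\mathrm dy,\mathrm dz)=\sum_k\la h,f_k\ra^2,\\
\sum_k\|P_t(hf_k)\|_2^2\le\Lambda t^{-\beta/2}\|h\|_2^2.
\end{gather*}
\item[$(H3)$] $\Psi\in C([0,\infty))$, $\Psi(0)=0$, and for some $r\in(0,1)$, $\theta_1>0$, $\theta_2\ge0$,
$$\Psi(s)-\Psi(s')\ge\kappa(s)(s-s'),\qquad\kappa(s):=\theta_1s^{r-1}+\theta_2,\qquad0\le s'<s.$$
\end{enumerate}

Let $\xi,g$ be progressively measurable. We write $\mathrm dX=-L\xi\dd t+g\dd W$ if $X$ is a continuous adapted $H$-valued process, $X,\xi,g$ are a.s.\ locally square integrable in time with values in $L^2(\mu)$, and for all $\phi\in D(L)$,
\begin{equation}\label{weak}
\la X_t,\phi\ra=\la X_0,\phi\ra-\int_0^t\la\xi_s,L\phi\ra\dd s+\sum_k\int_0^t\la g_sf_k,\phi\ra\dd W^k_s.
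\end{equation}
A \emph{bounded solution} of \eqref{main} is such a process with $X\ge0$, $\xi=\Psi(X)$, $g=X$, and $\sup_{t\le T}\|X_t\|_\infty<\infty$ a.s.\ for every $T$.

\begin{thm}\label{T1}
Assume $(H1)$--$(H3)$, and that
\begin{equation}\label{crit}
\theta_2>0\qquad\text{or}\qquad d(1-r)+\beta\le2.
\end{equation}
Let $0\le x\in L^\infty(\mu)$.
\begin{enumerate}
\item[$(1)$] Equation \eqref{main} has a unique bounded solution on $[0,\infty)$.
\item[$(2)$] $\P(\tau_0<\infty)=1$, and $X_t=0$ for all $t\ge\tau_0$.
\item[$(3)$] If $\|h\|_Q\ge c\|h\|_1$ for some $c>0$ and all $0\le h\in L^2(\mu)$, then there are $a,C>0$, independent of $x$, such that
$$\E e^{a\tau_0}\le C\big(1+\|x\|_1^{1/2}\big).$$
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} No smallness of $\Lambda$ or $x$ is needed, and equality is allowed in \eqref{crit}. The function $\Psi(s)=s^r+\theta_2s$ satisfies $(H3)$ with $\theta_1=r$. Continuity of $\Psi$ is used for well-posedness, so the theorem does not cover the discontinuous graph of the Zhang model.

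\medskip
We first collect some consequences of the assumptions. By $(H1)$, $P_t$ has a symmetric kernel $0\le p_t\le c_\infty t^{-d/2}$, and $L$ has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots\to\infty$ with bounded orthonormal eigenfunctions $e_k$. Nash's inequality \cite[Theorem 2.4.6]{Dav} and the Cauchy--Schwarz inequality give
\begin{equation}\label{FK}
\|\phi\|_2^2\le C\mu(\phi\ne0)^{2/d}\EE(\phi),\qquad\phi\in\D.
\end{equation}
For $\ve>0$ let $G_\ve=(1+\ve L)^{-1}$ and $|h|_\ve^2=\la h,G_\ve h\ra$. Then $|\cdot|_\ve$ is an equivalent norm on $H$, dual to $(\|\phi\|_2^2+\ve\EE(\phi))^{1/2}$, and $\|G_\ve h\|_2\le|h|_\ve\le\|h\|_2$. Set
$$I_\ve(g):=\sum_k|gf_k|_\ve^2=\int_0^\infty\ve^{-1}e^{-t/\ve}\sum_k\|P_{t/2}(gf_k)\|_2^2\dd t.$$
By $(H2)$,
\begin{equation}\label{I1}
I_\ve(g)\le C\ve^{-\beta/2}\|g\|_2^2.
\end{equation}
We also have $\sum_k\|P_t(gf_k)\|_2^2=\int\|gp_t(y,\cdot)\|_Q^2\,\mu(\mathrm dy)$. For $g\ge0$ this is increasing in $g$ and at most $c_\infty t^{-d/2}\|g\|_Q^2$. So $I_\ve$ is increasing on nonnegative functions, and splitting its integral at $t=\nu\ve$ gives
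\begin{equation}\label{I2}
I_\ve(g)\le C\nu^{1-\beta/2}\ve^{-\beta/2}\|g\|_2^2+C(\nu\ve)^{-d/2}\|g\|_Q^2,\qquad g\ge0,\ \nu\in(0,1].
\end{equation}

The proof of Theorem \ref{T1} rests on three lemmas. Let $\Theta:\R\to\R$ be nondecreasing and $1$-Lipschitz, with $\Theta(0)=0$, and locally constant outside a closed set $\Sigma$. By the theorem of Brezis and Strauss \cite{BS}, for each $x\in L^2(\mu)$ there is a unique $Y=Y(x)\in L^2(\mu)$ such that
\begin{equation}\label{res}
\varphi=\varphi(x):=\Theta(Y)\in D(L),\qquad Y+\ve L\varphi=x.
\end{equation}
Moreover $\|Y\|_2\le\|x\|_2$ and $\|Y(x)-Y(x')\|_1\le\|x-x'\|_1$. Let $\vartheta(y)=\int_0^y\Theta$, let $\vartheta^*$ be its Legendre transform, and define
\begin{equation}\label{F}
F(x)=\sup_{\phi\in\D}\Big\{\la x,\phi\ra-\frac\ve2\EE(\phi)-\int\vartheta^*(\phi)\dd\mu\Big\}\ge0,\qquad x\in H.
\end{equation}
As the conjugate of a strongly convex function, $F$ is $C^1$ on $H$ with Lipschitz derivative. For $x\in L^2(\mu)$ the supremum is attained at $\varphi(x)$, so
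$$F'(x)=\varphi,\qquad F(x)=\int\vartheta(Y)\dd\mu+\frac\ve2\EE(\varphi).$$

\begin{lem}\label{L1}
Let $\mathrm dX=-L\xi\dd t+g\dd W$, $Y_t=Y(X_t)$ and $\varphi_t=\varphi(X_t)$. Then, for a continuous local martingale $M$,
$$\mathrm dF(X_t)\le\Big\{-\la\xi_t,L\varphi_t\ra+\frac12I_\ve\big(g_t1_{\{Y_t\in\Sigma\}}\big)\Big\}\dd t+\mathrm dM_t.$$
\end{lem}

\begin{proof}
Let $x',x''\in L^2(\mu)$ and $\phi=\varphi(x')-\varphi(x'')$. Since $\Theta$ is nondecreasing and $1$-Lipschitz, \eqref{res} gives $\la x'-x'',\phi\ra\ge\|\phi\|_2^2+\ve\EE(\phi)$. By duality it follows that
\begin{equation}\label{diff}
\la x'-x'',\phi\ra\le|(x'-x'')1_V|_\ve^2\qquad\text{whenever }V\supset\{\phi\ne0\}.
\end{equation}
Fix $x\in L^2(\mu)$ and put $U=\{Y(x)\in\Sigma\}$. If $x',x''\to x$ in $L^2(\mu)$, then $Y(x'),Y(x'')\to Y(x)$ in measure. Hence $\mu(\{\phi\ne0\}\setminus U)\to0$.

Let $\pi_m$ be the projection onto the span of $e_1,\dots,e_m$. Let $\varrho_m$ be a smooth probability density on the $L^2$-ball of radius $1/m$ in this span, and set
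$$F_m(x)=\int F(\pi_mx+z)\varrho_m(z)\dd z.$$
This is a smooth function of finitely many coordinates. For $h\in L^2(\mu)$, write $F_m''(x)(h,h)$ as a limit of difference quotients of $F_m'$, and apply \eqref{diff} with $V=E$ and with $V=U\cup\{\phi\ne0\}$. Using $|\cdot|_\ve\le\|\cdot\|_2$, we get
$$F_m''(x)(h,h)\le|h|_\ve^2,\qquad\limsup_{m\to\infty}F_m''(x)(h,h)\le|h1_U|_\ve^2.$$

Now apply It\^o's formula to $F_m(X_t)$ and let $m\to\infty$. The second order term is handled by Fatou's lemma and the last display, with $h=g_tf_k$. The stochastic integrals converge because $F'$ is Lipschitz on $H$. For the drift, note that $L\varphi(x')=(x'-Y(x'))/\ve$ has $L^2$-norm at most $2\|x'\|_2/\ve$ and converges to $L\varphi(x)$ in $L^1(\mu)$ as $x'\to x$. So it converges weakly in $L^2(\mu)$. Since $\pi_m\xi_t\to\xi_t$ strongly, dominated convergence applies.
\end{proof}

For $R>0$ let $\Psi_R$ be the continuous function that equals $\Psi$ on $[0,R]$ and is affine with slope $\kappa=\kappa(R)$ on each side of this interval. Then $\Psi_R(s)-\kappa s$ is nondecreasing on $\R$. Consider the truncated equation
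\begin{equation}\label{trunc}
\mathrm dX=-L\Psi_R(X)\dd t+(X^+\wedge R)\dd W.
\end{equation}
The noise coefficient is bounded. So It\^o's formula for $\|X\|_H^2$ \cite[Theorem 4.2.5]{LR} and the Burkholder--Davis--Gundy inequality show that any solution with bounded initial value satisfies
\begin{equation}\label{apriori}
\E\sup_{t\le T}\|X_t\|_H^4+\E\int_0^T\|X_t\|_2^2\dd t\le C.
\end{equation}

\begin{lem}\label{L2}
For $0\le x\in L^\infty(\mu)$, equation \eqref{trunc} has a solution with $X_0=x$, and this solution is nonnegative. Two solutions that have the same initial value and are defined up to a stopping time agree up to that time.
\end{lem}

\begin{proof}
By \eqref{I1} we can fix $\ve$ so small that $I_\ve(g)\le\kappa\ve^{-1}\|g\|_2^2$ for all $g$. Let $\omega$ be the modulus of continuity of $\Psi_R$.

(a) Let $X,X'$ solve \eqref{trunc} up to a stopping time $S\le T$, with $\Psi_R$ replaced by two functions that differ from it by at most $\delta_0$. Assume $X_0\le X_0'$ and that both satisfy \eqref{apriori}. Then $w=X-X'$ solves $\mathrm dw=-L(\xi+\xi')\dd t+g\dd W$, where
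$$\xi w\ge\kappa w^2,\qquad|\xi|\le\omega(|w|),\qquad|\xi'|\le2\delta_0,\qquad|g|\le|w|.$$
Apply Lemma \ref{L1} to $w$, with $\Theta(y)=y^+\wedge\delta$ and $\Sigma=[0,\delta]$. Apart from the contribution of $\xi'$, the drift of $F(w)$ is at most
$$\frac1\ve\int\Big\{-\xi(w-Y)+\frac\kappa2w^21_{\{0\le Y\le\delta\}}\Big\}\dd\mu.$$
We bound the integrand on four sets.
\begin{itemize}
\item On $\{Y>\delta\}$, $\varphi$ takes its largest value $\delta$, so $L\varphi\ge0$ by the sub-Markov property. Thus $w\ge Y>0$, and the integrand is nonpositive.
\item On $\{Y<0\}$ we have $\varphi=0$ and $L\varphi\le0$. Thus $w\le Y<0$, and the integrand is nonpositive.
\item If $0\le Y\le\delta$ and $|w|\ge2\delta$, then $\xi(w-Y)\ge\xi w/2\ge\kappa w^2/2$, and the integrand is nonpositive.
\item If $0\le Y\le\delta$ and $|w|<2\delta$, the integrand is at most $3\delta\omega(2\delta)+2\kappa\delta^2$.
\end{itemize}
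The contribution of $\xi'$ is at most $C\delta_0\|w\|_2$. Since $F(w_0)=0$, we obtain
$$\E F(w_{t\wedge S})\le C(\delta\omega(2\delta)+\delta^2+\delta_0).$$
Take $\phi\in\D$ with $0\le\phi\le1$, and insert $\delta\phi$ in \eqref{F}. As $\vartheta^*(s)=s^2/2$ on $[0,\delta]$ and $F\ge0$, this yields
\begin{equation}\label{comp}
\E\la w_{t\wedge S},\phi\ra^+\le C_\phi\big(\omega(2\delta)+\delta+\delta_0/\delta\big).
\end{equation}
For $\delta_0=0$ we let $\delta\to0$ and find $X\le X'$. This proves uniqueness. Comparison with the zero solution proves nonnegativity.

(b) Let $\Psi^m$ be obtained from $\Psi_R$ by piecewise linear interpolation on $[0,R]$, with mesh $R/m$. Then $\Psi^m$ is Lipschitz, $\Psi^m(s)-\kappa s$ is nondecreasing, and $\Psi^m\to\Psi_R$ uniformly. Use the Gelfand triple $L^2(\mu)\subset(H,|\cdot|_\ve)\subset L^2(\mu)^*$, in which $-L\xi$ acts on $w$ as $-\ve^{-1}\la\xi,w-G_\ve w\ra$. If $\xi w\ge\kappa w^2$ and $|g|\le|w|$, then
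\begin{equation}\label{mono}
-\frac2\ve\la\xi,w-G_\ve w\ra+I_\ve(g)\le-\frac\kappa\ve\|w\|_2^2+\frac2\ve\|\xi\|_2\|G_\ve w\|_2.
\end{equation}
If also $|\xi|\le C_m|w|$, the right side is at most $-\frac\kappa{2\ve}\|w\|_2^2+C_m'|w|_\ve^2$. So the equation with $\Psi^m$ is weakly monotone and coercive, and it has a solution $X^m$ by \cite[Theorem 4.2.4]{LR}. The bound \eqref{apriori} holds uniformly in $m$.

Let $w=X^m-X^{m'}$ and $m,m'\to\infty$. Apply \eqref{comp} to $\pm w$, with $\phi$ a multiple of $e_k^\pm$. Together with \eqref{apriori}, this gives $\E\int_0^T\la w,e_k\ra^2\dd t\to0$ for each $k$. Since $\lambda_k\to\infty$, it follows that $\E\int_0^T\|G_\ve w\|_2^2\dd t\to0$. It\^o's formula for $|w|_\ve^2$ and \eqref{mono} now give $\E\int_0^T\|w\|_2^2\dd t\to0$; the term coming from $\xi'$ tends to zero with $\delta_0$. Thus $X^m$ converges in $L^2(\Omega\times[0,T]\times E)$, and we can pass to the limit in \eqref{weak}. The limit has an $H$-continuous version by \cite[Theorem 4.2.5]{LR}.
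\end{proof}

The next lemma estimates the probability of crossing a moving barrier.

\begin{lem}\label{L3}
Let $X\ge0$ solve \eqref{trunc} up to a bounded stopping time $S$. Let $\gamma>0$ be a Lipschitz function of time with $X_0\le\gamma(0)$. Let $\ve,\delta,\Xi>0$ satisfy
$$\frac{R^2\ve^{1-\beta/2}}{\kappa\delta^2}+\frac{\ve\|\gamma'\|_\infty}{\kappa\delta}\le\Xi.$$
Then, with $C_\Xi$ depending only on $\Xi$ and the constants in $(H1)$ and $(H2)$,
\begin{multline*}
\P\big(\|X_t\|_\infty>\gamma(t)+\delta\text{ for some }t\le S\big)\\
\le\frac{C_\Xi}{\delta^2\ve^{d/2}}\,\E\int_0^S\Big\{I_\ve(X_t\wedge R)+\frac{\gamma'(t)^2}\kappa\Big(\frac{\|X_t\|_1}{\gamma(t)}\Big)^{1+2/d}\Big\}\dd t.
\end{multline*}
\end{lem}

\begin{proof}
Define $\varrho\in(0,1)$ by $\varrho^{1-\beta/2}=1/8$. For $j\ge0$ put
$$\ve_j=\varrho^j\ve,\qquad\gamma_j=\gamma+(1-2^{-j})\delta,\qquad\delta_j=2^{-j-2}\delta,$$
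so that $\gamma_{j+1}=\gamma_j+2\delta_j$. We apply Lemma \ref{L1} with $\Theta(y)=y^+$ and scale $\ve_j$ to the process $X-\gamma_j$, for which $\xi=\Psi_R(X)+\gamma'L^{-1}1$. Write $F_j=F(X-\gamma_j)$ and $Y_j=\gamma_j+Y(X-\gamma_j)$. Then $F_j(0)=0$ and
$$Y_j+\ve_jL\varphi_j=X,\qquad\varphi_j=(Y_j-\gamma_j)^+,\qquad F_j\ge\tfrac12\|\varphi_j\|_2^2.$$
Let $U_j=\{Y_j\ge\gamma_j\}$.

Suppose $f$ is nondecreasing, of at most linear growth, and nonnegative on $(\gamma_j,\infty)$. Then
\begin{equation}\label{pos}
\la f(Y_j),L\varphi_j\ra\ge0.
\end{equation}
Indeed, with $u=f(Y_j)$, the quantity $\la u,\varphi_j-P_t\varphi_j\ra$ equals
$$\frac12\iint(u(y)-u(z))(\varphi_j(y)-\varphi_j(z))p_t(y,z)\,\mu(\mathrm dy)\mu(\mathrm dz)+\int u\varphi_j(1-P_t1)\dd\mu,$$
and both terms are nonnegative. Taking $f=\Psi_R-\kappa(\cdot-\gamma_j)^+$ in \eqref{pos}, and using $L\varphi_j=(X-Y_j)/\ve_j$, we get
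$$\la\Psi_R(X),L\varphi_j\ra\ge D_j:=\frac\kappa{\ve_j}\|X-Y_j\|_2^2+\kappa\EE(\varphi_j).$$
Therefore
\begin{equation}\label{energy}
\mathrm dF_j+D_j\dd t\le\Big\{\frac12I_{\ve_j}\big((X\wedge R)1_{U_j}\big)+|\gamma'|\,\|\varphi_j\|_1\Big\}\dd t+\mathrm dM_j.
\end{equation}

Fix $J\in\mathbb N$. Let $S_J$ be the minimum of $S$ and the first time at which $F_j\ge\delta_j^2\ve_j^{d/2}$ for some $j\le J$. Put
$$a_j=\E\Big[F_j(S_J)+\frac12\int_0^{S_J}D_j\dd t\Big].$$

Consider first $j=0$. Taking $f=1_{[\gamma,\infty)}$ in \eqref{pos} gives $\gamma\mu(U_0)\le\|X\|_1$. By \eqref{FK},
$$|\gamma'|\,\|\varphi_0\|_1\le\frac\kappa2\EE(\varphi_0)+C\frac{\gamma'^2}\kappa\mu(U_0)^{1+2/d}.$$
So, by \eqref{energy}, $a_0$ is at most a constant times the expectation in the statement.

Next let $j<J$ and $Z_j=\|(X-\gamma_j-\delta_j)^+\|_2^2$. Using \eqref{pos} at level $j+1$ with $f=(\cdot-\gamma_j-\delta_j)^+$, we find $\|(Y_{j+1}-\gamma_j-\delta_j)^+\|_2^2\le Z_j$. Hence
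$$\delta_j^2\mu(U_{j+1})\le Z_j,\qquad\delta_j\|\varphi_{j+1}\|_1\le Z_j.$$
Before time $S_J$ we have $\mu(\varphi_j>\delta_j)\le2F_j/\delta_j^2\le2\ve_j^{d/2}$. So \eqref{FK} gives
$$Z_j\le2\|X-Y_j\|_2^2+2\|(\varphi_j-\delta_j)^+\|_2^2\le C\kappa^{-1}\ve_jD_j.$$
Inserting these bounds and \eqref{I1} into \eqref{energy}, we obtain
$$a_{j+1}\le C\Big(\frac{R^2}{\delta_j^2\ve_{j+1}^{\beta/2}}+\frac{\|\gamma'\|_\infty}{\delta_j}\Big)\frac{\ve_j}\kappa\,a_j\le C\,\Xi\,2^{-j}a_j.$$
Thus $a_j\le(C\Xi)^j2^{-j(j-1)/2}a_0$. The probability that some $F_j$ with $j\le J$ reaches its threshold by time $S$ is at most
$$\sum_{j\le J}\frac{a_j}{\delta_j^2\ve_j^{d/2}}\le\frac{C_\Xi\,a_0}{\delta^2\ve^{d/2}}.$$
Let $J\to\infty$. Outside an event of at most this probability, $F_j(t)\to0$ as $j\to\infty$ for every $t\le S$. By \eqref{F}, we then have $\la X_t-\gamma(t)-\delta,\phi\ra\le\frac12\|\phi\|_2^2$ for all $0\le\phi\in\D$. Replacing $\phi$ by small multiples of itself gives $X_t\le\gamma(t)+\delta$.
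\end{proof}

Lemma \ref{L3} also applies to a solution restarted at a stopping time, conditionally on any event prior to that time. We use it in this way without further comment.

\begin{proof}[Proof of Theorem \ref{T1}]
(a) \emph{The maximal solution.} For integers $R>\|x\|_\infty$, let $X^R$ solve \eqref{trunc}, and put $\zeta_R=\inf\{t:\|X^R_t\|_\infty>R\}$. The norm $\|\cdot\|_\infty$ is lower semicontinuous on $H$. So $\zeta_R$ is a stopping time, and $\|X^R\|_\infty\le R$ on $[0,\zeta_R]$. Apply Lemma \ref{L3} with $\ve=1$, with $\gamma$ constant, and on time intervals whose length tends to zero. It shows that for every finite stopping time $S$,
\begin{equation}\label{usc}
\limsup_{t\downarrow S}\|X^R_t\|_\infty\le\|X^R_S\|_\infty\quad\text{a.s.}
\end{equation}
By Lemma \ref{L2}, $X^R=X^{R+1}$ on $[0,\zeta_R]$. By \eqref{usc}, if $\zeta_R<\infty$ then $\|X^R_{\zeta_R}\|_\infty=R$ and $\zeta_R<\zeta_{R+1}$. We thus obtain a solution $X$ of \eqref{main} on $[0,\zeta)$, where $\zeta=\lim_R\zeta_R$. It satisfies \eqref{usc} at stopping times before $\zeta$, and it is unbounded on $[0,\zeta)$ when $\zeta<\infty$. Uniqueness follows from Lemma \ref{L2}. This part does not use \eqref{crit}.

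(b) \emph{The mass.} Let $M_t=\|X_t\|_1$, which is continuous on $[0,\zeta)$. The functions $\phi=G_\ve1$ satisfy $0\le\phi\le1$ and $L\phi\ge0$, and they tend to $1$ in $L^2(\mu)$ as $\ve\to0$. Using them in \eqref{weak} gives
$$M_t=M_0-\Pi_t+N_t,\qquad\mathrm d\la N\ra_t=\|X_t\|_Q^2\dd t,$$
where $\Pi$ is nondecreasing and $N$ is a local martingale. In particular, $M$ stays at zero once it gets there. Fix $K>M_0$, and let $\sigma_K=\inf\{t<\zeta:M_t\ge K\}$. Optional stopping and It\^o's formula for $M^2$ give
\begin{equation}\label{mass}
\P(\sigma_K<\infty)\le M_0/K,\qquad\E\la N\ra_{\sigma_K\wedge\zeta}\le2KM_0.
\end{equation}
In (c) and (d), constants may depend on $K$ but not on $x$.

(c) \emph{One step.} For $m\in\mathbb Z$ put
$$h=2^m,\quad v=\frac Kh\wedge\mu(E),\quad\ve=v^{2/d},\quad\kappa=\kappa(2h),\quad t_m=\frac{A\ve}\kappa,$$
where $A\ge1$ is chosen below. Condition \eqref{crit} implies that
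\begin{equation}\label{key}
\sup_m\ve^{1-\beta/2}/\kappa<\infty.
\end{equation}
It also implies, since $r<1$ and $\beta>0$, that $t_m\to0$ geometrically as $|m|\to\infty$.

Let $S<\zeta\wedge\sigma_K$ be a stopping time with $\|X_S\|_\infty\le h$. Define
$$S'=(S+t_m)\wedge\sigma_K\wedge\inf\{t\in[S,\zeta):\|X_t\|_\infty>2h\}.$$
By (a), $S'<\zeta$. On $[S,S']$ the process solves \eqref{trunc} with $R=2h$, and
$$\|X\|_\infty\le2h,\qquad\|X\|_1\le2hv,\qquad\|X\|_2^2\le4h^2v.$$
Let $\gamma(t)=h(1-3t/(4t_m))$ on $[0,t_m]$. Say that the step \emph{fails} if $\|X_{S+t}\|_\infty>\gamma(t)+h/4$ for some $t\le S'-S$. By \eqref{key}, Lemma \ref{L3} applies with $\delta=h/4$ and with $\Xi$ independent of $m$ and $A$. Together with \eqref{I2}, it gives
$$\P(\text{failure}\,|\,\F_S)\le C\Big\{\frac1A+A\nu^{1-\beta/2}+\frac{\nu^{-d/2}}{(hv)^2}\,\E\big(\la N\ra_{S'}-\la N\ra_S\,\big|\,\F_S\big)\Big\}.$$
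Choose $A$ large and then $\nu$ small, so that the first two terms contribute at most $1/20$. Since $\la N\ra_{S'}-\la N\ra_S\le4\Lambda h^2vt_m$, the third contributes at most $1/20$ when $m$ is sufficiently negative. For all other $m$, the product $hv$ is bounded below. Hence, for every $m$,
\begin{equation}\label{step}
\P(\text{failure}\,|\,\F_S)\le\frac1{10}+C\,\E\big(\la N\ra_{S'}-\la N\ra_S\,\big|\,\F_S\big).
\end{equation}
If the step does not fail, then $\|X_{S'}\|_\infty\le5h/4$. By \eqref{usc}, either $S'=\sigma_K$, or else $S'=S+t_m$ and $\|X_{S'}\|_\infty\le h/2$.

(d) \emph{Iteration.} Start with $S_0=0$ and an integer $m_0\ge0$ such that $\|x\|_\infty\le2^{m_0}$. Given $(S_i,m_i)$, perform the step in (c) and put $S_{i+1}=S'$. Let $m_{i+1}=m_i+1$ if the step fails, and $m_{i+1}=m_i-1$ otherwise. Stop if $S_{i+1}=\sigma_K$. Until then, $\|X_{S_i}\|_\infty\le2^{m_i}$.

Let $w_m=(1+|m\wedge m_0|)^{-2}$ and $V(m)=\sum_{l\le m}w_l$. Then $w_{m+1}\le4w_m$, $t_m\le Cw_m$ and $V(m_0)\le4$. By \eqref{step}, at each step that is performed,
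$$\E\big(V(m_{i+1})-V(m_i)\,\big|\,\F_{S_i}\big)\le-\frac12w_{m_i}+C\,\E\big(\la N\ra_{S_{i+1}}-\la N\ra_{S_i}\,\big|\,\F_{S_i}\big).$$
Summing over these steps and using \eqref{mass}, we get $\E\sum_iw_{m_i}\le C$. In particular, $S_\infty:=\sup_iS_i$ satisfies $\E S_\infty\le C$.

Suppose the procedure never stops. Since $\sum_iw_{m_i}<\infty$ and $w_m$ is constant for $m\ge m_0$, we have $m_i\to-\infty$. Then $X$ is bounded on $[0,S_\infty)$, so $S_\infty<\zeta$ and $X_{S_\infty}=0$. By (b), $X$ vanishes from then on, and $\zeta=\infty$. The procedure stops with probability at most $M_0/K$. Letting $K\to\infty$ proves (1) and (2).

Taking $K=1$ and using Markov's inequality, we also find a constant $T_*$, independent of $x$, such that
\begin{equation}\label{small}
\P(\tau_0>T_*)\le1/4\qquad\text{if }M_0\le1/8.
\end{equation}

(e) \emph{Exponential moments.} Under the assumption in (3), $\mathrm d\la N\ra_t\ge c^2M_t^2\dd t$. So $e^{c^2t/8}M_t^{1/2}$ is a supermartingale, and $\P(M_t>1/8)\le\sqrt8\,e^{-c^2t/8}M_0^{1/2}$. The proof of \eqref{small} applies to $X_{t+\cdot}$ conditionally on $\F_t$. Therefore
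$$\P(\tau_0>t+T_*)\le\frac14\P(\tau_0>t)+\sqrt8\,e^{-c^2t/8}M_0^{1/2}.$$
Iterating this inequality proves (3).
\end{proof}

\section{Applications and sharpness}

\subsection{Uncoloured noise and eigenfunction noise}

Assume $(H1)$. As in \cite{BDR2,RW}, we build the noise from the eigenfunctions of $L$:
\begin{equation}\label{eig}
f_k=c\lambda_k^{-p}e_k,\qquad c>0,\quad0\le p<d/4.
\end{equation}
The case $p=0$ is space-time white noise.

\begin{cor}\label{C1}
Assume $(H1)$, $(H3)$ and $d-4p<2$. Suppose that $\theta_2>0$ or $d(2-r)-4p\le2$. Then assertions $(1)$ and $(2)$ of Theorem \ref{T1} hold for the noise \eqref{eig}, for every $c>0$. If $p=0$, then $(3)$ holds as well.
\end{cor}

\begin{proof}
We check $(H2)$ with $\beta=d-4p$. For $p=0$, $Q$ is the measure $c^2\mu$ carried by the diagonal. Then $\sum_k\|P_t(hf_k)\|_2^2\le Ct^{-d/2}\|h\|_2^2$ and $\|h\|_Q\ge c\mu(E)^{-1/2}\|h\|_1$.

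For $p>0$, $Q$ has the density $q=C\int_0^\infty s^{2p-1}p_s\dd s\ge0$. Its marginals are bounded, because $\|P_s\|_{\infty\to\infty}$ decays exponentially. Schur's test gives
\begin{equation}\label{schur}
\sum_k\|P_t(hf_k)\|_2^2\le\|h\|_2^2\,\sup_y\int p_{2t}(y,z)q(y,z)\,\mu(\mathrm dz).
\end{equation}
The supremum is at most $C\int_0^\infty s^{2p-1}(2t+s)^{-d/2}\dd s=C't^{2p-d/2}$.
\end{proof}

\paragraph{Example 3.1.} Let $L=-\Delta$ on $(0,1)$, so that $d=1$, and let $W$ be space-time white noise. For $\Psi(s)=s^r+\theta_2s$, exponential integrability of $\tau_0$ was proved in \cite[Subsection 3.2]{RW} when $\theta_2>0$ and the noise is small compared with $\theta_2$; that result allows initial data in $H$. For bounded nonnegative data, Corollary \ref{C1} removes both conditions, for every $r\in(0,1)$.

\subsection{The threshold for fractional Laplacians}

From now on $\OO\subset\R^n$ is a bounded domain, $\mu$ is Lebesgue measure, and $L=(-\Delta)^\alpha$, where $\Delta$ is the Dirichlet Laplacian and $\alpha\in(0,1]$. We consider the following noises.
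\begin{enumerate}
\item[$(H4)$] Either $n=b=1<2\alpha$ and $W$ is a positive multiple of space-time white noise; or $0<b<n\wedge2\alpha$ and the covariance of $W$ has a density $q$ with $0\le q(y,z)\le C|y-z|^{-b}$, where $q(y,z)|y-z|^b$ is bounded away from zero on compact subsets of $\OO\times\OO$.
\end{enumerate}
In the second case we take for $f_k$ the suitably scaled eigenfunctions of the covariance operator. They are bounded, since a power of this operator has a bounded kernel. By subordination, $p_t$ is dominated by the $2\alpha$-stable kernel on $\R^n$. So $(H1)$ holds with $d=n/\alpha$. By \eqref{schur}, or directly for white noise, $(H2)$ holds with $\beta=b/\alpha$.

To make the non-existence statement as strong as possible, we use a wide notion of solution. A \emph{weak solution} on $[0,T]$ with initial value $0\le x\in L^1(\OO)$ is a pair $(X,\eta)$ of nonnegative progressively measurable fields, on any filtered probability space carrying $W$, with these properties:
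\begin{enumerate}
\item[(a)] $X_0=x$, $X_t\in L^1(\OO)$ a.s.\ for each $t$, and $\int_0^T(\|\eta_t\|_1+\|X_t\|_Q^2)\dd t<\infty$ a.s.
\item[(b)] For each $t\le T$ and each $\phi\in D(L)$ with $L\phi\in L^\infty(\OO)$, identity \eqref{weak} holds a.s.\ with $\xi=\eta$ and $g=X$.
\end{enumerate}
Such $\phi$ are bounded, and $\sum_k\la X\phi,f_k\ra^2=\|X\phi\|_Q^2$ by truncation. So (a) makes the terms in (b) well defined. The process $X$ need not be bounded or square integrable.

\begin{thm}\label{T2}
Assume $(H4)$, and let $r\in[0,1)$ satisfy $n(1-r)+b>2\alpha$. Let $(X,\eta)$ be a weak solution on $[0,T]$, $T>0$, with $\eta\le C(1+X^r)$. Then $X_t=0$ a.s.\ for every $t\in[0,T]$. In particular, $x=0$.
\end{thm}

\begin{cor}\label{C2}
Assume $(H4)$. Let $\Psi(s)=s^r$ with $r\in(0,1)$, and let $0\le x\in L^\infty(\OO)$ be nonzero.
\begin{enumerate}
\item[$(1)$] If $n(1-r)+b\le2\alpha$, then \eqref{main} has a unique bounded solution, and $\tau_0<\infty$ a.s. For white noise and for $q=c|y-z|^{-b}$, we have $\E e^{a\tau_0}\le C(1+\|x\|_1^{1/2})$ for some $a,C>0$.
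\item[$(2)$] If $n(1-r)+b>2\alpha$, then \eqref{main} has no weak solution on any $[0,T]$. In particular, the maximal bounded solution explodes by time $T$ with positive probability, for every $T>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorems \ref{T1} and \ref{T2}. The maximal bounded solution is the one constructed in part (a) of the proof of Theorem \ref{T1}.
\end{proof}

\paragraph{Example 3.2.} {\bf (i) (Fast diffusion).} With space-time white noise on an interval and $\alpha\in(1/2,1]$, solutions exist exactly when $r\ge2-2\alpha$. With Riesz noise and $\alpha=1$, they exist exactly when $r\ge(n-2+b)/n$. Whenever they exist, the bounded solution has an exponentially integrable extinction time.

{\bf (ii) (BTW model).} Here $\eta$ is bounded, so Theorem \ref{T2} applies with $r=0$. For $n\ge2$ there is no nontrivial nonnegative solution under any noise satisfying $(H4)$, however small. This contrasts with the case of smooth noise, where solutions exist in all dimensions \cite{G}.

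\subsection{Proof of Theorem \ref{T2}}

We show first that local masses are driven by true martingales. We then show that, for a nonzero solution, this would force a positive expected mass to reach infinitely fine scales before time $T$. That is impossible, since $X_T$ is a function.

Taking $\phi=L^{-1}1\ge0$ in (b) and using Fatou's lemma, we get
\begin{equation}\label{eta}
\E\int_0^T\|\eta_t\|_1\dd t\le\la x,L^{-1}1\ra<\infty.
\end{equation}

Let $\rho$ be the probability density proportional to $\exp(-1/(n-|y|^2))1_{\{|y|^2<n\}}$. Since $\Delta\rho\ge0$ near the edge of its support, $-\Delta\rho\le C\rho$. Put
$$\ell_i=2^{-i},\qquad\rho_i=\ell_i^{-n}\rho(\cdot/\ell_i),\qquad\psi_i=\rho_i*\rho_{i+1}*\cdots=\ell_i^{-n}\psi_0(\cdot/\ell_i).$$
Then $\psi_i$ is a smooth even probability density, positive exactly on the open ball of radius $2\sqrt n\,\ell_i$. It satisfies $\psi_i=\rho_i*\psi_{i+1}$ and $-\Delta\psi_i\le C\ell_i^{-2}\psi_i$.

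Let $\psi=\psi_i(\cdot-y)$ be supported in $\OO$. Then $L\psi$ is bounded, and
\begin{equation}\label{Lpsi}
-C\ell_i^{-n-2\alpha}\big(1+|\cdot-y|/\ell_i\big)^{-n-2\alpha}\le L\psi\le C\ell_i^{-2\alpha}\psi.
\end{equation}
This is clear for $\alpha=1$. For $\alpha<1$, use $L\psi=c_\alpha\int_0^\infty(\psi-e^{t\Delta}\psi)t^{-1-\alpha}\dd t$. The upper bound follows from $e^{t\Delta}\psi\ge e^{-Ct/\ell_i^2}\psi$. The lower bound follows by dominating $e^{t\Delta}$ by the heat semigroup of $\R^n$.

In each argument below the test functions are supported in a fixed compact subset of $\OO$, on which constants may depend. Let $u_t$ be the continuous version of $\la X_t,\psi\ra$. Then
$$\mathrm du=-\la\eta,L\psi\ra\dd t+\mathrm dN,\qquad\mathrm d\la N\ra=\Gamma\dd t,\qquad\Gamma=\|X\psi\|_Q^2.$$
By \eqref{Lpsi}, Jensen's inequality and $(H4)$,
\begin{equation}\label{loc}
-\la\eta,L\psi\ra\ge-C\ell_i^{-2\alpha}(1+u^r),\qquad\Gamma\ge c\ell_i^{-b}u^2.
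\end{equation}
For a constant $A\ge1$, define the critical heights and masses
$$h_i=A\ell_i^{-(2\alpha-b)/(1-r)},\qquad m_i=\ell_i^nh_i.$$
Then $h_i\to\infty$. The assumption $n(1-r)+b>2\alpha$ says exactly that $m_i\to0$ geometrically. Finally, with $\theta=(1-r)/2$, let
$$\Phi(v)=\int_1^{v\vee1}(1-s^{-\theta})^2\dd s.$$
This function is convex and $C^2$, vanishes exactly for $v\le1$, and satisfies $0\le\Phi'\le1$.

\begin{lem}\label{L4}
There are $A\ge1$ and $c_*>0$, independent of $i$, with the following property. Let $h=h(t)\ge h_i$ be a $C^1$ function with $0\le h'\le c_*\ell_i^{-b}h$, and let $v=u/h$. Then
$$\mathrm d\{h\Phi(v)\}\ge\frac1{4h}\Phi''(v)\Gamma\dd t+\Phi'(v)\dd N.$$
Moreover, $\ell_i^{-2\alpha}u^r\Phi'(v)\le Ch^{-1}\Phi''(v)\Gamma$.
\end{lem}

\begin{proof}
Only $v>1$ matters. There $\Phi''(v)=2\theta(1-v^{-\theta})v^{-1-\theta}$, so
$$v^r\Phi'(v)\le\frac1{2\theta}v^2\Phi''(v),\qquad v\Phi'(v)-\Phi(v)=\int_1^vs\Phi''(s)\dd s\le2v^2\Phi''(v).$$
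By \eqref{loc}, $h^{-1}\Phi''\Gamma\ge c\ell_i^{-b}hv^2\Phi''$. Since $h\ge h_i$, we have $\ell_i^{-2\alpha}u^r\le A^{r-1}\ell_i^{-b}hv^r$. The last assertion follows. By It\^o's formula and $u\ge1$, the drift of $h\Phi(v)$ is at least
$$\frac1{2h}\Phi''\Gamma-C\ell_i^{-2\alpha}u^r\Phi'-h'(v\Phi'-\Phi)\ge\Big(\frac12-CA^{r-1}-Cc_*\Big)\frac1h\Phi''\Gamma.$$
It remains to take $A$ large and $c_*$ small.
\end{proof}

\begin{lem}\label{L5}
For every compact $E_0\subset\OO$,
$$\E\Big(\int_0^T\|X_t1_{E_0}\|_Q^2\dd t\Big)^{1/2}<\infty.$$
\end{lem}

\begin{proof}
Choose a compact neighbourhood $E_1\subset\OO$ of $E_0$, and $0\le\chi\in C_c^\infty(\OO)$ equal to $1$ near $E_1$. Let $M_t$ be the continuous version of $\la X_t,\chi\ra$. By \eqref{eta} and Fatou's lemma,
\begin{equation}\label{M}
\E M_S\le C\ \text{ for all stopping times }S\le T,\qquad\P\Big(\sup_{t\le T}M_t>K\Big)\le\frac CK.
\end{equation}

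Let $\mathscr D_i$ be the family of half-open dyadic cubes of side $\ell_i$ that meet $E_1$, and let $\mathscr D_i^0$ consist of those that meet $E_0$. For $B\in\mathscr D_i$ with centre $y_B$, put $\psi_B=\psi_i(\cdot-y_B)$. Let $u_B,\Gamma_B$ be the corresponding processes, let $v_B=u_B/h_i$, and let $\hat B$ be the parent of $B$. Fix $i_0$ so large that, for $i\ge i_0$, all $\psi_B$ are supported in $\{\chi=1\}$ and the cubes of $\mathscr D_i^0$ stay at a fixed distance from $\OO\setminus E_1$. The support of $\psi_B$ lies inside $\{\psi_{\hat B}>0\}$. So, by scaling,
\begin{equation}\label{geom}
c\ell_i^{-n}1_B\le\psi_B\le C\psi_{\hat B},\qquad\sum_{B\in\mathscr D_i}\ell_i^nu_B\le CM.
\end{equation}

(a) Apply Lemma \ref{L4} with $h\equiv h_i$, multiply by $\ell_i^n$, and sum over $B\in\mathscr D_i$. Since $h_i\Phi(v_B)\le u_B$, localization together with \eqref{M} and \eqref{geom} gives
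\begin{equation}\label{Z}
\sup_{i\ge i_0}\E\int_0^TZ_i\dd t<\infty,
\end{equation}
where
$$Z_i:=\sum_{B\in\mathscr D_i}\ell_i^n\Big(\frac{\Gamma_B}{h_i}1_{\{2\le v_B\le3\}}+\ell_i^{-2\alpha}u_B^r1_{\{v_B\ge2\}}\Big).$$

(b) Call $B$ \emph{heavy} at time $t$ if $v_B>3$, and \emph{light} otherwise. For $i>i_0$, let $\mathscr S_i=\mathscr S_i(t)$ be the set of light cubes in $\mathscr D_i^0$ whose parent is heavy. Let $\mathscr S_{i_0}$ be the set of all light cubes in $\mathscr D_{i_0}^0$. We claim that
\begin{equation}\label{claim}
\E\int_0^T\sum_{B\in\mathscr S_i}\|X1_B\|_Q^2\dd t\le Cm_i,\qquad i\ge i_0.
\end{equation}

Let $i>i_0$. Take a smooth nondecreasing function $\omega$ that is $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. For $B\in\mathscr D_i^0$ put
$$V_B=h_ie^{-v_B}\omega(v_{\hat B}).$$
The ratio $h_i/h_{i-1}$ is a constant, so $0\le V_B\le Cu_{\hat B}$. By \eqref{geom}, $\Gamma_B\le C\Gamma_{\hat B}$. It\^o's formula and \eqref{loc} show that the drift of $V_B$ is at least
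\begin{multline*}
\frac{e^{-v_B}\omega(v_{\hat B})}{2h_i}\Gamma_B-\la\eta,-L\psi_B\ra^+1_{\{v_{\hat B}\ge2\}}\\
-C\ell_i^{-2\alpha}u_{\hat B}^r1_{\{v_{\hat B}\ge2\}}-\frac C{h_{i-1}}\Gamma_{\hat B}1_{\{2\le v_{\hat B}\le3\}}.
\end{multline*}
The last term accounts for the second order terms that contain $\omega'$ or $\omega''$.

To estimate the inflow $\la\eta,-L\psi_B\ra^+$, use the lower bound in \eqref{Lpsi}. The mean of $\eta$ over $B'\in\mathscr D_i$ is at most $C(1+u_{B'}^r)$. Hence
$$\la\eta,-L\psi_B\ra^+\le C\|\eta\|_1+C\ell_i^{-2\alpha}\sum_{B'\in\mathscr D_i}\frac{h_i^r+u_{B'}^r1_{\{v_{B'}\ge2\}}}{(1+|y_B-y_{B'}|/\ell_i)^{n+2\alpha}}.$$
The kernel in this sum has bounded row and column sums, and $h_i^r\le Cu_{\hat B}^r$ when $v_{\hat B}\ge2$. So the drift of $\sum_{B\in\mathscr D_i^0}\ell_i^nV_B$ is at least
$$c\sum_{B\in\mathscr S_i}\frac{\ell_i^n}{h_i}\Gamma_B-C\big(Z_{i-1}+Z_i+\|\eta\|_1\big).$$
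This process is nonnegative and at most $CM$. By localization, \eqref{eta}, \eqref{M} and \eqref{Z}, we get
$$\E\int_0^T\sum_{B\in\mathscr S_i}\frac{\ell_i^n}{h_i}\Gamma_B\dd t\le C.$$
Since $\|X1_B\|_Q^2\le C\ell_i^{2n}\Gamma_B$, this proves \eqref{claim} for $i>i_0$. For $i=i_0$, use $V_B=e^{-v_B}$ instead, together with \eqref{eta} and the boundedness of $L\psi_B$.

(c) Let $\mathscr S\subset\mathscr D_i^0$ consist of $J$ cubes. Then
\begin{equation}\label{union}
\Big\|\sum_{B\in\mathscr S}X1_B\Big\|_Q^2\le CJ^{1-b/n}\sum_{B\in\mathscr S}\|X1_B\|_Q^2.
\end{equation}
For white noise this is orthogonality. Otherwise, we have
$$\int_{B\times B'}X(y)X(z)\,Q(\mathrm dy,\mathrm dz)\le C\big(1+|y_B-y_{B'}|/\ell_i\big)^{-b}\|X1_B\|_Q\|X1_{B'}\|_Q.$$
For cubes that touch, this is the Cauchy--Schwarz inequality. For other pairs it follows from the upper bound on $q$ and from $(\int_BX)^2\le C\ell_i^b\|X1_B\|_Q^2$. Since $b<n$, the row sums of this kernel over $\mathscr S$ are at most $CJ^{1-b/n}$, and \eqref{union} follows.

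By \eqref{geom}, $\mathscr S_i$ contains at most $C(1+M)/m_i$ cubes. At a Lebesgue point of $X_t$, the averages $u_B$ over the cubes containing that point stay bounded, while $h_i\to\infty$. So one of these cubes is light. Thus, for almost every time and almost surely, the cubes of $\bigcup_i\mathscr S_i$ cover almost all of $E_0$. By \eqref{union},
$$(1+M)^{-\frac12(1-\frac bn)}\|X1_{E_0}\|_Q\le C\sum_{i\ge i_0}m_i^{-\frac12(1-\frac bn)}\Big(\sum_{B\in\mathscr S_i}\|X1_B\|_Q^2\Big)^{1/2}.$$
By \eqref{claim}, the norm of the right side in $L^2(\mathrm dt\times\P)$ is at most $C\sum_im_i^{b/(2n)}$, which is finite. By \eqref{M}, $\E\sup_t(1+M_t)^{1-b/n}<\infty$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L5} and the Burkholder--Davis--Gundy inequality, every integral of a bounded process against one of the local martingales $N$ is a martingale. So the processes $h\Phi(u/h)$ in Lemma \ref{L4} are submartingales on $[0,T]$.

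Fix $z\in\OO$, a closed ball in $\OO$ centred at $z$, and $T'\in(0,T)$. Let
$$s_i=c_*^{-1}\ell_i^b\log(h_{i+1}/h_i).$$
This is the time that an exponential with rate $c_*\ell_i^{-b}$ needs to grow from $h_i$ to $h_{i+1}$. The sequence $(s_i)$ is summable. Choose $j$ so large that $\psi:=\psi_j(\cdot-z)$ is supported in the ball and $\sum_{i\ge j}s_i\le T-T'$. Define probability measures by $\nu_j=\delta_z$ and $\nu_{i+1}=\nu_i*\rho_i$, so that $\nu_i*\psi_i=\psi$ for all $i\ge j$. Put
$$J_i(t,h)=\E\int h\,\Phi\big((\psi_i*X_t)(y)/h\big)\,\nu_i(\mathrm dy).$$
The submartingale property and then Jensen's inequality give
$$J_i(t,h_i)\le J_i(t+s_i,h_{i+1})\le J_{i+1}(t+s_i,h_{i+1}).$$
Also, $J_i(t,h_i)$ is nondecreasing in $t$. Hence, for $t\le T'$ and all $i\ge j$,
$$J_j(t,h_j)\le J_i(T,h_i)\le\E\int h_i\Phi(X_T/h_i)\,\psi\dd\mu\le\E\int X_T1_{\{X_T>h_i\}}\psi\dd\mu.$$
Since $\E\la X_T,\psi\ra<\infty$, the right side tends to $0$ as $i\to\infty$. So $J_j(t,h_j)=0$. This means that $u_t=\la X_t,\psi\ra\le h_j$ a.s.\ on $[0,T']$.

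Finally, let $a>0$. By \eqref{loc} and the bound $u\le h_j$, the drift of $((u-a)^+)^p$ on $\{u>a\}$ is at least
$$-Cp(u-a)^{p-1}+cp(p-1)(u-a)^{p-2}\ge c'p^2(u-a)^p$$
for all large $p$, where $c'>0$ does not depend on $p$. Therefore, for $t<T'$,
$$h_j^p\ge\E\big((u_{T'}-a)^+\big)^p\ge e^{c'p^2(T'-t)}a^p\,\P(u_t\ge2a).$$
Letting $p\to\infty$ and then $a\to0$ gives $u_t=0$ a.s. Thus $X_t$ vanishes a.s.\ in a neighbourhood of $z$. As $z$ and $T'$ are arbitrary, $X_t=0$ a.s.\ for all $t<T$. The case $t=T$ follows from the continuity in $t$ of the right side of \eqref{weak}.
\end{proof}

\end{document}
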